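\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CL}{\mathbf{CL}_{\vee}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EM}{\mathcal{EM}}
\newcommand{\Kl}{\mathcal{K}\ell}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{Healthiness from Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hino, Kobayashi, Hasuo and Jacobs showed that a \emph{relative Eilenberg-Moore algebra} generates a state-and-effect triangle, and that its structure map controls \emph{healthiness} of the resulting predicate transformer semantics. We give a short, self-contained proof of the full result. It rests on one extension lemma, which restates the hypothesis in terms of free algebras. The algebra laws, the dual adjunction and the commutativity of the triangle are three uses of this lemma. The argument also covers alternating branching.
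\end{abstract}

\section{Introduction}

\paragraph{Predicate Transformers and Healthiness}
A program can be described by the weakest precondition that it assigns to each postcondition~\cite{Dijkstra}. Not every map between predicates arises in this way, and a \emph{healthiness condition} singles out those that do. For example, under the ``may'' reading of nondeterminism, a map $2^Y\to 2^X$ comes from a relation between $X$ and $Y$ exactly when it preserves joins.

\paragraph{The Relative Algebra Recipe}
Hino, Kobayashi, Hasuo and Jacobs~\cite{HKHJ} found a common source for such results. Computations are functions $X\to TY$ for a monad $T$, truth values form an object $\Omega$ of a complete category $\D$, and a monad map
\[
 \tau_X\colon TX\longrightarrow\D(\Omega^X,\Omega)
\]
interprets branching as an operation on truth values. Their main result has two parts. The \emph{relative algebra recipe} \cite[Theorem~4.8]{HKHJ} turns these data into a dual adjunction between $T$-algebras and $\D$, through which the predicate transformer semantics factors. The \emph{categorical healthiness condition} \cite[Theorem~4.10]{HKHJ} says that the semantics is injective or surjective on homsets whenever $\tau$ is so. Theorem~\ref{thm:main} below states both parts, with the same hypotheses and the same functors.

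\paragraph{Our Contributions}
The recipe equips each homset $\D(D,\Omega)$ with a map $T\D(D,\Omega)\to\D(D,\Omega)$. We show that every family $p\colon X\to\D(D,\Omega)$ extends uniquely to a homomorphism on the free algebra $TX$, namely
\[
 \widehat p(t)=\tau_X(t)\circ\tup p ,
\]
where $\tup p\colon D\to\Omega^X$ is the tuple of $p$. The point is to prove this \emph{first}, before the homset is known to be an algebra. Existence then needs no calculation, because the multiplication law for $\tau$ says literally that $\tau_X$ is a homomorphism. The recipe follows by reading the lemma in three ways.
\begin{itemize}
\item For $p=\id$, the statement that $\widehat p$ is a homomorphism extending $p$ is the pair of \emph{algebra laws}.
\item For $X$ the carrier of an algebra, the formula for $\widehat p$ turns the homomorphism equation into an equalizer equation. This is the \emph{dual adjunction}.
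\item For arbitrary $X$, uniqueness of $\widehat p$ identifies that equalizer on free algebras. This is the \emph{triangle}.
\end{itemize}
Healthiness is then a single transposition.

\paragraph{Related Work}
The proof in \cite[Appendix~A.5]{HKHJ} obtains the homset bijection of the adjunction by a diagram chase through a triple dual. It does not spell out the algebra laws, the functoriality of the semantics, or the natural isomorphism in the triangle. Healthiness is derived in \cite[Appendix~A.6]{HKHJ} by passing through the Kleisli category of a second monad and its comparison functor. The proof below supplies all of these claims and needs neither the chase nor the second Kleisli category.

There is also a classical route. One composes the Eilenberg-Moore comparison functor with restriction along $\tau$, and applies Dubuc's adjoint triangle theorem~\cite{Dubuc}; see~\cite{GT} for the comonadic form. This is quick to cite, but the construction of the adjoint is then inside the cited theorem. The closest account is by Jacobs~\cite[Section~2]{Jacobs}, who sketches the case $\tau=\id$ following Beck. There the algebra structure, the adjunction, a coequalizer presentation of free objects and the naturality of the resulting isomorphism are separate verifications. Here one lemma settles the first three, and the last takes one line.

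The ingredients are old, and our contribution is the economy of the argument. The equalizer is the one used by Beck, Dubuc and~\cite{HKHJ}. Adjoints to functors represented by algebra objects go back to Freyd~\cite{Freyd}. Describing monads and algebras by extension operators is an idea of Manes~\cite{Manes} and of Marmolejo and Wood~\cite{MW}, although we use none of their results. The transposition in the healthiness step is standard; see~\cite[Lemma~1.2]{Keimel}, \cite{Jacobs}, and the treatment of monad maps and Kleisli dualities by Hofmann and Nora~\cite{HN}.

\paragraph{Organization of the Paper}
Section~\ref{sec:example} illustrates the extension formula for nondeterminism. Section~\ref{sec:main} contains the theorem and its entire proof. Section~\ref{sec:alt} treats alternation.

\paragraph{Preliminaries and Notations}
We use only the basic notions of monad and adjunction~\cite{MacLane}. Throughout, $(T,\eta,\mu)$ is a monad on $\Set$, with Kleisli category $\Kl(T)$ and Eilenberg-Moore category $\EM(T)$. The functor $K\colon\Kl(T)\to\EM(T)$ is given by $KX=(TX,\mu_X)$ and $Kf=\mu_Y\circ Tf$ for $f\colon X\to TY$. Thus $Kf\circ\eta_X=f$.

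Given any functions $a\colon TA\to A$ and $b\colon TB\to B$, we call $h\colon A\to B$ a \emph{homomorphism} if $h\circ a=b\circ Th$. \emph{No algebra laws are assumed in this definition.} Homomorphisms are closed under composition.

Fix an object $\Omega$ of a complete, locally small category $\D$. Arrows are always written in $\D$, not in $\D^{\op}$. Put $G=\D(-,\Omega)$, and write $\Omega^g\colon\Omega^X\to\Omega^W$ for reindexing along $g\colon W\to X$. Tupling is a bijection $p\mapsto\tup p$ from $\Set(X,GD)$ to $\D(D,\Omega^X)$. Its naturality reads
\begin{equation}\label{eq:tuple}
 \tup{Gk\circ p\circ g}=\Omega^g\circ\tup p\circ k
 \qquad(g\colon W\to X,\ \ k\colon E\to D).
\end{equation}
So $\Omega^{(-)}$ and $G$ form a dual adjunction. Its unit is the family of projections $\pi_X\colon X\to G\Omega^X$, for which $\tup{\pi_X}=\id$ and $G\tup p\circ\pi_X=p$. Its counit is $\delta_D=\tup{\id_{GD}}\colon D\to\Omega^{GD}$. The induced monad $X\mapsto G\Omega^X$ has unit $\pi_X$ and multiplication $G\delta_{\Omega^X}$.

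A monad map from $T$ to this monad is, by definition, a natural transformation $\tau_X\colon TX\to G\Omega^X$ satisfying
\begin{align}
 \tau_X\circ\eta_X&=\pi_X,\label{eq:unit}\\
 \tau_X\circ\mu_X&=G\delta_{\Omega^X}\circ\tau_{G\Omega^X}\circ T\tau_X.\label{eq:mult}
\end{align}
The pair $(\Omega,\tau)$ is called a \emph{$\D$-relative $T$-algebra} \cite[Definition~4.2]{HKHJ}.

\section{Leading Example: ``May''-Nondeterminism}\label{sec:example}

Let $T$ be the powerset monad, let $\D=\CL$ be the category of complete lattices and join-preserving maps, and let $\Omega=2=\{0<1\}$. Each $GD$ is closed under pointwise joins. Put $\tau_X(S)=\bigvee_{x\in S}\pi_X(x)$. For a family $p\colon X\to GD$, the extension formula becomes
\[
 \widehat p(S)=\tau_X(S)\circ\tup p=\bigvee_{x\in S}p(x).
\]
This is the unique map that extends $p$ from singletons and sends unions to joins. For $p=\id$ it is the join operation of $GD$. If $X$ is itself a complete lattice, then $p$ preserves joins exactly when $p(\bigvee S)=\widehat p(S)$ for all $S$. The general proof follows this pattern.

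Here $\tau$ is natural, \eqref{eq:unit} computes it on singletons, and \eqref{eq:mult} says that it sends unions to joins. Every predicate on $Y$ is a join of characteristic functions $\chi_y$ of points, so $\tau_Y$ has the inverse $\varphi\mapsto\{y\mid\varphi(\chi_y)=1\}$. Theorem~\ref{thm:main}(4) therefore gives the bijection between relations and join-preserving maps $2^Y\to2^X$ mentioned in the introduction.

\section{The Relative Algebra Recipe via Free Extensions}\label{sec:main}

Fix a $\D$-relative $T$-algebra $(\Omega,\tau)$.

\subsection{The State-and-Effect Triangle}

\begin{definition}[$R$, $L$, $\PP$]\label{def:functors}\leavevmode
\begin{itemize}
\item For $D\in\D$, let $RD=(GD,\zeta_D)$, where $\zeta_D=G\delta_D\circ\tau_{GD}\colon TGD\to GD$. On arrows let $Rk=Gk$.
\item For a $T$-algebra $(A,a)$, let $e_A\colon LA\to\Omega^A$ be the equalizer of
\[
 \Omega^a,\ \tup{\tau_A}\colon\ \Omega^A\rightrightarrows\Omega^{TA}.
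\]
For a homomorphism $h\colon A\to B$ of $T$-algebras, let $Lh\colon LB\to LA$ be the arrow with $e_A\circ Lh=\Omega^h\circ e_B$. Its existence is proved below.
\item Let $\PP X=\Omega^X$, and for $f\colon X\to TY$ let $\PP f=\Omega^f\circ\tup{\tau_Y}\colon\Omega^Y\to\Omega^X$.
\end{itemize}
In~\cite{HKHJ} these are written $[-,\overline\Omega]_{\D}$, $[-,\overline\Omega]_T$ and $\PP^\tau$, respectively.
\end{definition}

\begin{theorem}[the relative algebra recipe and healthiness {\cite[Theorems~4.8 and~4.10]{HKHJ}}]\label{thm:main}
The above data form a state-and-effect triangle
\[
\xymatrix@R=1.6em@C=1.5em{
 \D^{\op}\ar@/^/[rr]^-{R}\ar@{}[rr]|-{\top} && \EM(T)\ar@/^/[ll]^-{L}\\
 & \Kl(T)\ar@/^/[ul]^-{\PP}\ar@/_/[ur]_-{K}
}
\]
More precisely, the following hold.
\begin{enumerate}
\item $R$ is a functor $\D^{\op}\to\EM(T)$.
\item $L$ is a functor $\EM(T)\to\D^{\op}$, and it is left adjoint to $R$.
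\item $\PP$ is a functor $\Kl(T)\to\D^{\op}$, and it is naturally isomorphic to $LK$.
\item \emph{(Healthiness)} If $\tau_Y$ is injective (respectively, surjective), then so is
\[
 \PP_{XY}\colon\Kl(T)(X,Y)\longrightarrow\D(\Omega^Y,\Omega^X)
\]
for every set $X$. In particular, $\PP$ is full and faithful if $\tau$ is an isomorphism.
\end{enumerate}
\end{theorem}

\subsection{The Extension Lemma}

\begin{lemma}[free extension]\label{lem:ext}
Every $Gk$ is a homomorphism. For each function $p\colon X\to GD$ there is exactly one homomorphism $\widehat p\colon KX\to RD$ with $\widehat p\circ\eta_X=p$, and
\begin{equation}\label{eq:ext}
 \widehat p\;=\;G\tup p\circ\tau_X\;=\;\zeta_D\circ Tp .
\end{equation}
\end{lemma}

\begin{proof}
The family $\zeta=G\delta\circ\tau G$ is a composite of natural transformations. Its naturality says that every $Gk$ is a homomorphism. Law~\eqref{eq:mult} reads $\tau_X\circ\mu_X=\zeta_{\Omega^X}\circ T\tau_X$, so $\tau_X\colon KX\to R\Omega^X$ is a homomorphism too. Hence so is $G\tup p\circ\tau_X$, and it extends $p$ by~\eqref{eq:unit}. Finally, any homomorphism $h$ extending $p$ satisfies
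\[
 h=h\circ\mu_X\circ T\eta_X=\zeta_D\circ Th\circ T\eta_X=\zeta_D\circ Tp.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(1) Take $p=\id_{GD}$ in the lemma. Then $\widehat p=\zeta_D$, so $\zeta_D\circ\eta=\id$ and $\zeta_D\circ\mu=\zeta_D\circ T\zeta_D$. Thus $RD$ is a $T$-algebra, and the lemma has already dealt with arrows.

\medskip
(2) Let $(A,a)$ be a $T$-algebra. By~\eqref{eq:ext}, a function $p\colon A\to GD$ is a homomorphism exactly when $p\circ a=G\tup p\circ\tau_A$. By~\eqref{eq:tuple}, the tuple of this equation is $\Omega^a\circ\tup p=\tup{\tau_A}\circ\tup p$. Therefore
\begin{equation}\label{eq:hom}
 p\colon A\to RD\text{ is a homomorphism}\iff\tup p\text{ factors through }e_A .
\end{equation}
This gives a bijection $\EM(T)(A,RD)\cong\D(D,LA)$, under which $p$ corresponds to $m$ when $\tup p=e_A\circ m$.

Let $h\colon A\to B$ be a homomorphism of $T$-algebras. By~\eqref{eq:hom}, $e_B=\tup q$ for a homomorphism $q$, and so $\Omega^h\circ e_B=\tup{q\circ h}$ factors through $e_A$. Hence $Lh$ exists. It is unique and functorial because equalizers are monic. The bijection is natural in both variables: if $\tup p=e_B\circ m$, then $\tup{Gk\circ p\circ h}=e_A\circ Lh\circ m\circ k$ by~\eqref{eq:tuple}.

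\medskip
(3) By the lemma, the homomorphisms $KX\to RD$ are exactly the maps $Gk\circ\tau_X$, each for a unique $k\colon D\to\Omega^X$. Their tuples are the arrows $\tup{\tau_X}\circ k$. By~\eqref{eq:hom}, then, $\tup{\tau_X}$ is an equalizer of the same pair as $e_{KX}$. So there is an isomorphism $\theta_X\colon\Omega^X\to LKX$ with $e_{KX}\circ\theta_X=\tup{\tau_X}$. Its inverse is $\Omega^{\eta_X}\circ e_{KX}$, since $\Omega^{\eta_X}\circ\tup{\tau_X}=\tup{\pi_X}=\id$. For $f\colon X\to TY$ we obtain
\[
 \theta_X^{-1}\circ LKf\circ\theta_Y
 =\Omega^{\eta_X}\circ\Omega^{Kf}\circ e_{KY}\circ\theta_Y
 =\Omega^f\circ\tup{\tau_Y}=\PP f .
\]
This shows at once that $\PP$ is a functor and that $\theta$ is natural.

\medskip
(4) By~\eqref{eq:tuple} we have $\PP f=\tup{\tau_Y\circ f}$. Since tupling is bijective, $\PP_{XY}$ is, up to a bijection, postcomposition with $\tau_Y$ on functions out of $X$. This is injective if $\tau_Y$ is. If $\tau_Y$ is surjective, so is postcomposition with it, by the axiom of choice (used at the same point in~\cite{HKHJ}).
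\end{proof}

\begin{remark}\label{rem:general}
The proofs of Lemma~\ref{lem:ext} and of parts (1)--(3) use no elements, and they use nothing about $\Omega^{(-)}$ and $G$ beyond the natural bijection~\eqref{eq:tuple}. They therefore hold word for word when $\Set$ is replaced by any category, $\Omega^{(-)}\dashv G$ by any adjunction between that category and $\D^{\op}$, and $\tau$ by any monad map into the induced monad. The same is true of the formula $\PP f=\tup{\tau_Y\circ f}$.
\end{remark}

\section{Alternating Branching}\label{sec:alt}

A second layer of branching is modeled in \cite[Section~6]{HKHJ} by a monad $S$ on $\EM(T)$ together with a monad map $\rho\colon S\to RL$. Apply Remark~\ref{rem:general} to the adjunction $L\dashv R$ and to $\rho$. We obtain a functor $\PP^\rho\colon\Kl(S)\to\D^{\op}$ that sends $A$ to $LA$, and sends $g\colon A\to SB$ to the transpose $LB\to LA$ of $\rho_B\circ g$.

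Let $U\colon\EM(T)\to\Set$ be the forgetful functor. An alternating computation is a function $f\colon X\to USKY$. Its semantics $\PP^{(\tau,\rho)}f$ is $\PP^\rho$ applied to the homomorphism $KX\to SKY$ extending $f$. Through $\theta$ we regard it as an arrow $\Omega^Y\to\Omega^X$.

\begin{corollary}[alternating healthiness {\cite[Theorem~6.5]{HKHJ}}]
If $U\rho_{KY}$ is injective (respectively, surjective), then so is
\[
 \PP^{(\tau,\rho)}_{XY}\colon\Set(X,USKY)\longrightarrow\D(\Omega^Y,\Omega^X)
\]
for every set $X$.
\end{corollary}

\begin{proof}
The isomorphism $\theta$, the adjunction $L\dashv R$ and the freeness of $KX$ give bijections
\[
 \D(\Omega^Y,\Omega^X)\cong\D(LKY,LKX)\cong\EM(T)(KX,RLKY)\cong\Set(X,URLKY).
\]
They carry $\PP^{(\tau,\rho)}f$ to $U\rho_{KY}\circ f$. The claim follows as in part~(4) of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
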